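\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Isometries and rigidity of $c$-map spaces}
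\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the full isometry group of every one-loop deformed $c$-map space. It is generated by Heisenberg translations and by the holomorphic and anti-holomorphic automorphisms of the underlying conical special K\"ahler manifold. No completeness or homogeneity is assumed. We also prove that the $c$-map is injective: deformed or not, the quaternionic K\"ahler metric locally determines the projective special K\"ahler manifold up to complex conjugation. In the absence of monodromy, the deformed $c$-map raises the cohomogeneity by exactly one and the undeformed $c$-map preserves it. As an application, every integer from $1$ to $2n+1$ is shown to be the cohomogeneity of a complete quaternionic K\"ahler metric on $\R^{4n+4}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A large supply of explicit quaternionic K\"ahler metrics of negative scalar curvature comes from supergravity. The $c$-map of Ferrara and Sabharwal \cite{FS} starts from a projective special K\"ahler (PSK) manifold $\bar M$ of real dimension $2n$, the quotient by $\C^*$ of a conical affine special K\"ahler (CASK) manifold $M$. It produces a quaternionic K\"ahler manifold $\bar N$ of dimension $4n+4$. The metric is the member $c=0$ of a family $g^c$, $c\in\R$, called its one-loop deformation \cite{RSV}. The whole family can be obtained from $T^*M$ by the HK/QK correspondence \cite{Hay,ACDM}, or equivalently by a twist \cite{MS}.

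Cort\'es, Saha and Thung \cite{CST} used this description to lift infinitesimal automorphisms of $\bar M$ to Killing fields of $g^c$. Combining them with the Heisenberg translations in the fibers of $\bar N\to\bar M$, they obtained at least $m+2n+3$ independent Killing fields, where $m=\dim\aut(\bar M)$. They deduced that if $\Aut(\bar M)$ has cohomogeneity $k$, then $g^c$ has cohomogeneity at most $k+1$, and at most $k$ when $c=0$. For $n=0$ they found all isometries. The lifted symmetries have since been integrated to actions of semidirect products \cite{CRT,CGT}, and Mantegazza and Saha \cite{MaSa} have shown that the lift is functorial.

Less is known about upper bounds. By studying the norm of the curvature tensor \cite{CST2}, Cort\'es, Gil-Garc\'ia and Saha \cite{CGS} proved that $g^c$ is never locally homogeneous for $c>0$. This gives the exact cohomogeneity when $k=0$. It does not do so for $k>0$, and it does not identify the isometry group. For $c=0$, the Killing fields were analyzed by de Wit, Vanderseypen and Van Proeyen \cite{dWVP}. In that case there can be ``hidden'' symmetries which do not respect the fibration over $\bar M$.

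In Section~\ref{sec:main} we show that the deformation leaves no hidden symmetries, continuous or discrete. For every PSK manifold and every $c\neq0$, we prove (Theorem~\ref{thm:isom}) that
\[
\Isom(\bar N,g^c)=\Aut^\pm(M)\ltimes H(M).
\]
Here $\Aut^\pm(M)$ consists of the holomorphic and anti-holomorphic automorphisms of $M$, and $H(M)$ is the group of globally defined Heisenberg translations. We also solve the local equivalence problem for all $c$-map spaces, including undeformed ones (Theorem~\ref{thm:inj}). The germ of $g^c$ at a point is classified by the germ of $\bar M$, up to conjugation, together with one real number. It follows that both cohomogeneity bounds of \cite{CST} are equalities when there is no monodromy. For $c\ne0$, the number of Killing fields is then exactly $m+2n+3$, or $m+2n+4$ if the prepotential is quadratic (Corollary~\ref{cor:cohom}).

For $c\neq0$, the key observation is that $\bar N$ is foliated by totally geodesic surfaces of non-constant curvature, whose geometry does not depend on $\bar M$. This makes it unnecessary to compute the curvature tensor of $\bar N$. For $c=0$, one metric may carry many $c$-map fibrations, and we show that they are conjugate under the isotropy group.

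Section~\ref{sec:ex} contains examples. We give the isometry groups of the deformations of the symmetric spaces $SU(n+1,2)/S(U(n+1)\times U(2))$ for all $n$. We then construct complete quaternionic K\"ahler metrics on $\R^{4n+4}$ of each cohomogeneity $1,\dots,2n+1$.

\section{Preliminaries}\label{sec:prelim}

Here we write the metric $g^c$ and its known symmetries in a form suited to our arguments. The description by a flat bundle over $\bar M$ is close to that of \cite{MaSa}. Manifolds are assumed to be connected.

\subsection{Special K\"ahler geometry}

\begin{mydef}
A \emph{CASK manifold} is a pseudo-K\"ahler manifold $(M,g,J)$, with K\"ahler form $\omega=g(J\cdot,\cdot)$, together with a flat torsion-free connection $\nabla$ and a vector field $\xi$ such that
\[
\nabla\omega=0,\qquad \d_\nabla J=0,\qquad \nabla\xi=\nabla^{\mathrm{LC}}\xi=\id .
\]
We require $g$ to be negative definite on $\mc D=\Span\{\xi,J\xi\}$ and positive definite on $\mc D^\perp$. We also require $\xi$ and $J\xi$ to be the fundamental fields of $1$ and $i$ for a principal $\C^*$-action. The base of the bundle $\pi:M\to\bar M$ is the associated \emph{PSK manifold}.
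\end{mydef}

Put $n=\dim_\C\bar M$, $\ell=\sqrt{-g(\xi,\xi)}$ and $\sigma=g(J\xi,\cdot)/g(\xi,\xi)$. The K\"ahler metric $\bar g$ of $\bar M$ is determined by
\[
g=\ell^2(\bar g-\sigma^2)-\d\ell^2 ,
\]
and $\sigma$ is a connection form on the circle bundle $S=\{\ell=1\}\to\bar M$. We write $M|_U=\pi^{-1}(U)$.

\begin{mydef}
A \emph{$\pm$-isomorphism} of CASK manifolds, of sign $\epsilon=\pm1$, is a diffeomorphism which preserves $g$, $\nabla$ and $\xi$ and sends $J$ to $\epsilon J$. The $\pm$-automorphisms of $M$ form the group $\Aut^\pm(M)$. Those of sign $+1$ form the subgroup $\Aut(M)$, which induces a group $\Aut(\bar M)$ of transformations of $\bar M$. Similarly, $\aut(M)$ is the Lie algebra of vector fields preserving $(g,J,\nabla,\xi)$, and $\aut(\bar M)$ is its projection to $\bar M$.
\end{mydef}

By \cite[Prop.~2.18]{CST}, the kernel of $\aut(M)\to\aut(\bar M)$ is trivial if $\nabla\neq\nabla^{\mathrm{LC}}$, and equals $\R J\xi$ if $\nabla=\nabla^{\mathrm{LC}}$. The latter is the case of a quadratic prepotential.

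Since $\xi$ is holomorphic, $\nabla_\xi J=0$, and $\d_\nabla J=0$ then gives $\nabla(J\xi)=J$. Let $m_\lambda$ denote the action of $\lambda\in\C^*$. It follows that parallel transport along the orbits is $v\mapsto\lambda^{-1}\d m_\lambda(v)$, which preserves $g$, $J$ and $\mc D$. Hence $TM=\pi^*E$ for a flat symplectic vector bundle $(E,\nabla,\omega)$ over $\bar M$. This bundle inherits $g$, $J$ and a splitting $E=E_0\oplus E_1$ corresponding to $\mc D\oplus\mc D^\perp$. We define positive semi-definite forms on $E$ by
\[
g=h_1-h_0,\qquad \ker h_0=E_1,\qquad \ker h_1=E_0 .
\]
The Euler field identifies $M$ with the complement of the zero section in $E_0$.

Over a contractible open set $U\subset\bar M$ we have a flat trivialization $E|_U=U\times V$. In it, $\xi$ becomes a map $q:M|_U\to V$. The identity $\nabla\xi=\id$ says that $\d q$ is the induced trivialization of $TM$.

\subsection{The \texorpdfstring{$c$}{c}-map and its one-loop deformation}

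Fix $c\in\R$. Set $\T_c=\R/2\pi c\Z$, so that $\T_0=\R$, and $I_c=(\max\{0,-2c\},\infty)$. Define
\[
Y=(\pi^*E|_S\times\T_c)/S^1,\qquad e^{is}\cdot(z,v,t)=(e^{is}z,v,t-cs),
\]
where $z\in S$ and $v\in E_{\pi(z)}$. This is a principal $\T_c$-bundle over $E$, with fundamental field $T=\partial_t$ and connection form
\[
\theta=\d t+c\,\sigma+\omega(v,\nabla v).
\]
Here $\nabla v$ is the $E$-valued one-form which equals $\d v$ in a flat trivialization. We also write $h_i$ for the tensor $h_i(\nabla v,\nabla v)$ on $Y$. Over a contractible set $U$, a section of $S$ provides coordinates $(x,v,t)\in U\times V\times\T_c$ on $Y$.

The \emph{$c$-map space} of $\bar M$ is $\bar N=I_c\times Y$ with the metric
\begin{equation}\label{eq:metric}
g^c=\frac{\rho+2c}{4\rho^2(\rho+c)}\,\d\rho^2+g_\rho,\qquad
g_\rho=\frac{\rho+c}{\rho}\,\bar g+\frac{\rho+c}{\rho^2(\rho+2c)}\,\theta^2+\frac1\rho\,h_1+\frac{\rho+2c}{\rho^2}\,h_0 .
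\end{equation}
We denote this metric also by $\langle\cdot,\cdot\rangle$, and its Levi-Civita connection by $D$. Objects belonging to a second $c$-map space carry a prime where necessary.

\begin{prop}[\cite{ACDM,MS}]\label{prop:metric}
Up to a constant factor, $g^c$ is the one-loop deformed Ferrara--Sabharwal metric. In particular, it is quaternionic K\"ahler of negative scalar curvature. Its restriction to the orthogonal complement of the quaternionic span $\HH T$, extended by zero on $\HH T$, is $\frac{\rho+c}{\rho}\bar g+\frac1\rho h_1$.
\end{prop}

\begin{proof}
We check that \eqref{eq:metric} agrees with the twist description, as recalled in \cite[\S2]{CST}. Identify $T^*M$ with $TM$ by means of $\omega$. In the splitting into horizontal and vertical vectors, the hyper-K\"ahler metric is $g_N=g\oplus g$, with $I_1=J\oplus(-J)$ and $I_2(A,B)=(-B,A)$. The rotating field is $Z=(-J\xi,0)$, so $\HH Z=\mc D\oplus\mc D$. Put $\rho=\ell^2-c$ and $N=\{\rho\in I_c\}\subset TM$. The data of the correspondence are
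\[
f_Z=\frac\rho2,\qquad f_{\mathrm H}=f_Z+g_N(Z,Z)=-\frac{\rho+2c}2,\qquad
\omega_{\mathrm H}=\omega_1+\d\iota_Zg_N=-(\omega\oplus\omega),
\]
and $g_{\mathrm H}=f_Z^{-1}g_N|_{(\HH Z)^\perp}+f_{\mathrm H}f_Z^{-2}g_N|_{\HH Z}$. Thus
\[
\tfrac12g_{\mathrm H}=\frac1\rho\big((\rho+c)\bar g+h_1\big)+\frac{\rho+2c}{\rho^2}\Big(\frac{\d\rho^2}{4(\rho+c)}+(\rho+c)\sigma^2+h_0\Big).
\]
On $P=N\times\T_c$, with fundamental field $-2\partial_t$, the connection
\[
\eta=-\tfrac12\big(\d t+\omega(\xi,\cdot)+\omega(v,\nabla v)\big)
\]
has curvature $\omega_{\mathrm H}$. The lift $Z_P$ of $Z$ with $\eta(Z_P)=f_{\mathrm H}$ is $Z+c\,\partial_t$, and its orbit space is $\bar N$. The quaternionic K\"ahler structure is obtained by transporting $g_{\mathrm H}$ and $\Span\{I_1,I_2,I_3\}$ to $\bar N$ through $\ker\eta$. Since $-2\eta=\theta-(\rho+2c)\sigma$, this replaces $\sigma$ by $\theta/(\rho+2c)$. It therefore turns $\frac12g_{\mathrm H}$ into \eqref{eq:metric}, and $Z$ into a nowhere-vanishing multiple of $T$.
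\end{proof}

We will repeatedly use that $|T|$ is a function of $\rho$ without critical points:
\begin{equation}\label{eq:normT}
\partial_\rho\log|T|^2=-\frac{2\rho^2+5c\rho+4c^2}{\rho(\rho+c)(\rho+2c)}<0 .
\end{equation}

Three kinds of isometries are known \cite{CDS,CST,MaSa,CGT}, and each is visible in \eqref{eq:metric}.
\begin{enumerate}[(i)]
\item Let $H(M)$ be the set of pairs $(w,\tau)$, where $w$ is a parallel section of $E$ and $\tau\in\T_c$. The maps
\[
(v,t)\mapsto(v+w,\ t+\tau-\omega(w,v))
\]
preserve $\theta$ and make $H(M)$ a group of isometries. Its Lie algebra $\mf h(M)$ is spanned by $T$ and the fields $X_w=\partial_w-\omega(w,v)T$, with $[X_w,X_{w'}]=2\omega(w,w')T$. If $\nabla$ has trivial holonomy, then $H(M)=\Heis_{2n+3}/2\pi c\Z$ acts simply transitively on the fibers of $Y\to\bar M$.
\item A $\pm$-isomorphism $\varphi:M\to M'$ of sign $\epsilon$ induces the isometry
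\[
\hat\varphi(\rho,[z,v,t])=(\rho,[\varphi(z),\d\varphi(v),\epsilon t]),
\]
which satisfies $\hat\varphi^*\theta=\epsilon\theta$. In the same way, $X\in\aut(M)$ induces a Killing field $\hat X$.
\item For $\lambda>0$, the \emph{dilation} $(\rho,v,t)\mapsto(\lambda^2\rho,\lambda v,\lambda^2t)$ is an isometry from $g^c$ to $g^{\lambda^2c}$.
\end{enumerate}
Conjugation by $\hat\varphi$ sends $(w,\tau)$ to $(\varphi_*w,\epsilon\tau)$, so (i) and (ii) define an action of $\Aut^\pm(M)\ltimes H(M)$. It is effective, because $\varphi$ is the restriction to $M\subset E_0$ of the map which it induces on $E$.

\subsection{Local isometries of quaternionic K\"ahler manifolds}

If $n\geq1$, we call a local isometry between $c$-map spaces \emph{quaternionic} when it preserves the quaternionic structure $Q$. If $n=0$, we call every local isometry quaternionic. The following standard facts are needed only for $c=0$.

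\begin{lem}\label{lem:quat}
Local flows of Killing fields are quaternionic. If there is a germ of an isometry $(\bar N,p)\to(\bar N',p')$, then the differentials at $p$ of the quaternionic ones form a non-empty compact set.
\end{lem}

\begin{proof}
Einstein metrics are analytic. A linear isometry $T_p\bar N\to T_{p'}\bar N'$ therefore comes from a local isometry exactly when it matches the curvature tensors and all their covariant derivatives \cite[Ch.~VI, \S7]{KN}. This condition is closed, as is that of matching $Q_p$ with $Q_{p'}$. This proves compactness.

Let $n\ge1$. As the scalar curvature is non-zero, the metric is locally irreducible and $Q_p\cong\mf{sp}(1)$ is a simple ideal of the holonomy algebra \cite[Ch.~14]{Besse}. There are finitely many such ideals, so flows of Killing fields preserve $Q$. If the metric is not locally symmetric, the holonomy algebra is $\mf{sp}(n+1)\oplus\mf{sp}(1)$ by Berger's theorem, and every local isometry is quaternionic.

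If the metric is locally symmetric, then $Q_p$ is the $\mf{sp}(1)$ of a long root in the compact dual simple Lie algebra, and the isotropy algebra is its normalizer \cite{Wolf}. Any two such subalgebras are conjugate. Hence any two parallel quaternionic structures near $p$ are related by an automorphism of the symmetric pair, that is, by a local isometry fixing $p$.
\end{proof}

\section{Isometries of \texorpdfstring{$c$}{c}-map spaces}\label{sec:main}

We first classify the isometries which preserve the function $\rho$. We then reduce the general case to this one, separately for $c\ne0$ and for $c=0$.

\subsection{Isometries preserving \texorpdfstring{$\rho$}{rho}}

The next proof begins by separating the terms of $g_\rho$ according to their dependence on $\rho$. This device was used for $n=0$ in \cite[\S4.1]{CST}.

\begin{prop}\label{prop:standard}
Let $F$ be an isometry between open subsets of $(\bar N,g^c)$ and $(\bar N',g^c)$ such that $\rho\circ F=\rho$. If $c=0$, assume that $F$ is quaternionic. Then near each point
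\[
F=\hat\varphi\circ\gamma,
\]
where $\varphi:M|_U\to M'|_{U'}$ is a $\pm$-isomorphism and $\gamma\in H(M|_U)$. The germ of $(\varphi,\gamma)$ over the corresponding point of $\bar M$ is unique. If $F$ maps all of $\bar N$ onto $\bar N'$, one can take $U=\bar M$ and $U'=\bar M'$.
\end{prop}

\begin{proof}
We work on a small product neighborhood in the coordinates $(\rho,x,v,t)$. Since $F$ preserves $\rho$ and its gradient, it preserves $\partial_\rho$. Thus $F(\rho,y)=(\rho,\psi(y))$, where $\psi^*g'_\rho=g_\rho$ for all $\rho$ in an interval.

For $c\neq0$, the four coefficients of $g_\rho$ are linearly independent rational functions. To see this, consider in turn the pole at $-2c$, the value at infinity and the double pole at $0$. Hence $\psi$ preserves each of $\bar g$, $\theta^2$, $h_0$ and $h_1$. For $c=0$, the same reasoning shows that it preserves $\bar g$, $\theta^2$ and $h_0+h_1$.

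In both cases $\psi^*\theta=\epsilon\theta$ with $\epsilon=\pm1$. Since $T$ spans the kernel of $\bar g+h_0+h_1$, also $\psi_*T=\epsilon T$. If $c=0$ and $n\geq1$, it follows that $F$ preserves $\HH T$, and hence $h_1$ by Proposition~\ref{prop:metric}. If $n=0$, then $h_1=0$. So $h_0$ and $h_1$ are always preserved separately.

On $Y$ we have $\ker\bar g=\ker\d x$ and $\ker(h_0+h_1)=\ker\d v$. Therefore the $x$-component of $\psi$ is a function $\bar\varphi(x)$ of $x$ alone, and its $v$-component depends only on $v$. For any fixed $x$, the latter is a local isometry between the Euclidean spaces $(V,(h_0+h_1)_x)$ and $(V',(h'_0+h'_1)_{\bar\varphi(x)})$. It thus has the form $v\mapsto A(v+w)$, with $A$ linear and $w\in V$.

The bundle map $(\bar\varphi,A):E|_U\to E'|_{U'}$ preserves $\nabla$, $h_0$ and $h_1$, and hence $g$ and $E_0$. The restriction of $\d\theta$ to $\ker\d x$ is the pullback of $2\omega$ from $V$. So $A^*\omega'=\epsilon\omega$, and consequently $AJ=\epsilon J'A$.

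Restricting $(\bar\varphi,A)$ to the non-zero vectors in $E_0$ gives a diffeomorphism $\varphi:M|_U\to M'|_{U'}$ with $q'\circ\varphi=A\circ q$. Differentiating, we find $\d\varphi=A$ in the flat trivializations. Hence $\varphi$ is a $\pm$-isomorphism of sign $\epsilon$. The map $\hat\varphi^{-1}\circ F\circ(w,0)^{-1}$ fixes $\rho$, $x$ and $v$ and preserves $\theta$, so it is a constant translation in $t$. This proves existence.

The construction reads off $\bar\varphi$, $A$, $w$ and the final translation from $F$, which proves uniqueness. Suppose now that $F$ is global. By uniqueness, the germ of $(\varphi,\gamma)$ is locally constant along each fiber of $\bar N\to\bar M$. The fibers are connected, so these germs patch together over $\bar M$. Finally, $\varphi$ is bijective because $\hat\varphi=F\circ\gamma^{-1}$ is.
\end{proof}

\begin{cor}\label{cor:standard}
Let $c\in\R$, and let $K$ be a local Killing field of $g^c$.
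\begin{enumerate}[\upshape(i)]
\item If $K(\rho)=0$, then locally $K=\hat X+X_w+\tau T$ for unique $X\in\aut(M|_U)$, $w\in V$ and $\tau\in\R$. In particular, $[K,T]=0$. If $K$ is defined on all of $\bar N$, then $X$, $w$ and $\tau$ are globally defined.
\item If $K$ commutes with $T$ and with all $X_w$, $w\in V$, then $K\in\R T$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Apply Proposition~\ref{prop:standard} to the local flow of $K$. The data read off in its proof depend smoothly on time, and differentiating gives the decomposition. The $v$-component of $K$ is $Bv+w$, where $B=\nabla X$ is constant and $\d q(X)=Bq$. This gives uniqueness, and the global statement follows by patching as before.

(ii) The field $K$ preserves $|T|$, so $K(\rho)=0$ by \eqref{eq:normT}, and (i) applies. The $v$-component of $[X_{w'},K]$ is $Bw'$. Hence $B=0$ and $X=0$. Then $\omega(w,w')=0$ for all $w'$, so $w=0$.
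\end{proof}

\subsection{The deformed metrics}

Introduce an arc-length coordinate $r$ and a function $a(r)$ by
\[
\d r=\frac1{2\rho}\sqrt{\frac{\rho+2c}{\rho+c}}\,\d\rho,\qquad a=|T|=\frac1\rho\sqrt{\frac{\rho+c}{\rho+2c}} .
\]

\begin{lem}\label{lem:surface}
The commuting fields $\partial_r$ and $T$ span a foliation of $\bar N$ by totally geodesic surfaces. Their Gauss curvature is
\[
\kappa=-2\Big(1+\frac{\rho^3}{(\rho+2c)^3}\Big).
\]
\end{lem}

\begin{proof}
Since $g^c=\d r^2+g_\rho$, we have $D_{\partial_r}\partial_r=0$. Since $T$ is Killing, $D_TT=-\frac12\grad|T|^2=-aa_r\partial_r$. Finally, $g_\rho(T,\cdot)=a^2\theta$ gives
\[
\langle D_T\partial_r,\cdot\rangle=\tfrac12(\partial_rg_\rho)(T,\cdot)=aa_r\theta,
\]
so $D_T\partial_r=D_{\partial_r}T=(a_r/a)T$. Thus the leaves are totally geodesic. Their metric is $\d r^2+a^2\d t^2$, whose curvature is $-a_{rr}/a$. Using $\partial_r=2\rho^2a\,\partial_\rho$ and \eqref{eq:normT}, we compute
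\[
a_r=\rho^2\partial_\rho(a^2)=-\frac1\rho-\frac{\rho+c}{(\rho+2c)^2},\qquad
\frac{a_{rr}}a=2\rho^2\partial_\rho a_r=2+\frac{2\rho^3}{(\rho+2c)^3}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tangent}
If $c\neq0$, then every local Killing field $K$ of $g^c$ satisfies $K(\rho)=0$.
\end{lem}

\begin{proof}
Along a leaf $\Sigma$, split $K=K^\top+K^\perp$ into tangential and normal parts. It is classical that $K^\top$ is Killing on $\Sigma$. Indeed, for $A,B$ tangent to $\Sigma$ we have $\langle D_AK^\perp,B\rangle=-\langle K^\perp,D_AB\rangle=0$. Hence $K^\top(\kappa)=0$. For $c\neq0$ the derivative $\partial_\rho\kappa$ vanishes nowhere, so $K^\top(\rho)=0$. Moreover $K^\perp(\rho)=0$, since $\grad\rho$ is tangent to $\Sigma$.
\end{proof}

This already recovers the local inhomogeneity theorem of \cite{CGS}. To pass from Killing fields to arbitrary isometries, we show that the foliation is intrinsic.

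\begin{prop}\label{prop:deformed}
Let $F$ be an isometry between open subsets of $(\bar N,g^c)$ and $(\bar N',g^{c'})$, where $c\neq0$ and $c'\in\R$. Then $(c'/\rho)\circ F=c/\rho$.
\end{prop}

\begin{proof}
Consider the Lie algebra of germs of Killing fields at a point. For $c\neq0$, its center contains $T$ by Lemma~\ref{lem:tangent} and Corollary~\ref{cor:standard}(i). By Corollary~\ref{cor:standard}(ii), the center is then exactly $\R T$. For an undeformed metric the center is again contained in $\R T$, but it is trivial, because the dilations are isometries which rescale $T$.

Hence $c'\neq0$, and $F_*T$ is locally a constant multiple of $T'$. By \eqref{eq:normT}, the tangent planes of the foliation are spanned by $T$ and $\grad|T|^2$, so $F$ preserves them. By Lemma~\ref{lem:surface}, their sectional curvature is
\[
\kappa=-2-2(1+2c/\rho)^{-3},
\]
and this number determines $c/\rho$.
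\end{proof}

\subsection{The undeformed metrics}

In this subsection $c=0$. With $\rho=e^{2r}$ and $h=h_0+h_1$, the metric is
\[
g^0=\d r^2+\bar g+e^{-2r}h+e^{-4r}\theta^2,\qquad\theta=\d t+\omega(v,\d v).
\]
The dilations are generated by the Killing field $\Xi=\partial_r+\sum_j v^j\partial_{v^j}+2t\partial_t$. A dilation and a local Heisenberg translation move any point to one with $r=0$, $v=0$ and $t=0$. We call such a point \emph{normalized}.

Fix a normalized point $p$. Let $\mf g$ be the Lie algebra of germs of Killing fields at $p$. An element $K\in\mf g$ is determined by $K_p$ and $(DK)_p$. Let $\delta$ be the derivation $\delta K=[K,\Xi]$, and let $\mf g_\lambda$ denote its generalized eigenspaces. This grading goes back to \cite{dWVP}. We derive the properties we need from the fact that $\Xi$ is a transvection at $p$, in the sense of \cite{ORT}.

Indeed, the one-form dual to $\Xi$ is $\d r+e^{-2r}h(v,\d v)+2te^{-4r}\theta$, and its differential vanishes at $p$. Thus $\Xi_p=\partial_r$ and $(D\Xi)_p=0$. Killing fields satisfy $D[K,L]=R(K,L)+[DL,DK]$, where $R$ is the curvature of $D$. At $p$ we therefore have
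\begin{equation}\label{eq:delta}
(\delta K)_p=-D_{\Xi_p}K,\qquad (D\delta K)_p=R(K_p,\Xi_p),\qquad(\delta^2K)_p=\mc JK_p,
\end{equation}
where $\mc J=-R(\cdot,\Xi_p)\Xi_p$.

The shape operator $\mc S=D\partial_r$ has the constant eigenvalues $0,-1,-2$, on distributions which do not depend on $r$. The Riccati equation then gives $\mc J=\mc S^2$. In particular, $\mc J$ is positive semi-definite with eigenvalues $0,1,4$, and
\begin{equation}\label{eq:jacobi}
\ker(\mc J-1)=\{(X_w)_p\mid w\in V\},\qquad\ker(\mc J-4)=\R T_p .
\end{equation}

\begin{lem}\label{lem:grading}
The eigenvalues of $\delta$ lie in $\{0,\pm1,\pm2\}$. Evaluation at $p$ maps $\mf g_\lambda$ into $\ker(\mc J-\lambda^2)$, and does so bijectively for $\lambda=1,2$. Moreover, $\mf g_1=\{X_w\mid w\in V\}$ and $\mf g_2=\R T$.
\end{lem}

\begin{proof}
We complexify. By \eqref{eq:delta}, evaluation intertwines $\delta^2$ with the diagonalizable map $\mc J$. It therefore maps $\mf g_\lambda$ into $\ker(\mc J-\lambda^2)$.

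We claim that it is injective on $\mf g_\lambda$ for $\lambda\neq0$. Otherwise its kernel, being $\delta^2$-invariant, contains some $K\ne0$ with $\delta^2K=\lambda^2K$. As $\delta+\lambda$ is invertible on $\mf g_\lambda$, we get $\delta K=\lambda K$. Then $\lambda(DK)_p=R(K_p,\Xi_p)=0$, so $K=0$, a contradiction.

This restricts the eigenvalues as stated. Since $\delta X_w=X_w$ and $\delta T=2T$, the remaining assertions follow from \eqref{eq:jacobi}.
\end{proof}

The next proof adapts Hunt's variational argument for the conjugacy of maximal tori \cite{Hunt}.

\begin{prop}\label{prop:undeformed}
Let $p\in\bar N$ and $p'\in\bar N'$ be normalized points of undeformed $c$-map spaces. If there is a local isometry sending $p$ to $p'$, then there is one which is quaternionic and preserves $\rho$.
\end{prop}

\begin{proof}
A quaternionic local isometry $F$ with $F(p)=p'$ pulls back the structures on $\bar N'$ to a neighborhood of $p$. We label the objects of $\bar N$ by $1$ and the pulled-back ones by $2$. This gives $\Xi_i$, $T_i$, $\delta_i$, $\mc J_i$ and gradings $\mf g=\bigoplus_\lambda\mf g^{(i)}_\lambda$. Put $\mf h=\mf g^{(1)}_1\oplus\mf g^{(1)}_2$.

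By Lemma~\ref{lem:quat}, we may choose $F$ so that $\langle\Xi_1,\Xi_2\rangle_p$ is maximal. Let $K\in\mf g$ vanish at $p$, and put $B=(DK)_p$. Composing $F$ with the flow of $K$ shows that $s\mapsto\langle\Xi_1,e^{sB}\Xi_2\rangle_p$ has a maximum at $s=0$. As $B$ is skew-symmetric, this yields
\begin{equation}\label{eq:max}
\langle\Xi_1,B\Xi_2\rangle_p=0,\qquad\langle B\Xi_1,B\Xi_2\rangle_p\geq0 .
\end{equation}

\emph{Step 1: $\Xi_1$ and $\Xi_2$ commute.} Let $C=[\Xi_1,\Xi_2]=\delta_2\Xi_1$. By \eqref{eq:delta}, $C_p=0$ and $(DC)_p=R(\Xi_1,\Xi_2)_p$. The first part of \eqref{eq:max} gives $\langle\Xi_1,\mc J_2\Xi_1\rangle_p=0$. Since $\mc J_2$ is semi-definite, it annihilates $(\Xi_1)_p$. By \eqref{eq:delta}, both $\delta_2C$ and its derivative now vanish at $p$, so $[C,\Xi_2]=0$. Consequently
\[
\operatorname{tr}\big((\operatorname{ad}C)^2\big)=\operatorname{tr}\big(\operatorname{ad}\Xi_1\circ\operatorname{ad}[\Xi_2,C]\big)=0 .
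\]
The flow of $C$ fixes $p$, so $\operatorname{ad}C$ is skew-symmetric for the Euclidean structure $|K_p|^2+|(DK)_p|^2$ on $\mf g$. Hence $\operatorname{ad}C=0$. By Corollary~\ref{cor:standard}(ii), $C\in\R T_1$. Since $T_1$ is not central, $C=0$. In particular, $\delta_2$ preserves each $\mf g^{(1)}_\lambda$.

\emph{Step 2: $\delta_2$ has no negative eigenvalue on $\mf h$.} Otherwise there is $X\neq0$ with $\delta_1X=\lambda X$ and $\delta_2X=\mu X$, where $\lambda>0>\mu$. By Lemma~\ref{lem:grading}, $X_p$ is a non-zero vector in $\ker(\mc J_2-\mu^2)$. By the same lemma, there is $X'\in\mf g$ with $\delta_2X'=-\mu X'$ and $X'_p=X_p$.

The field $K=X-X'$ vanishes at $p$, and $\delta_2K=\mu(X+X')$. By \eqref{eq:delta}, $(D\delta_2K)_p=0$, and hence $(\delta_1\delta_2K)_p=0$. This means that $(\delta_1X')_p=-\lambda X_p$. With $B=(DK)_p$, we obtain
\[
B\Xi_1=-(\delta_1K)_p=-2\lambda X_p,\qquad B\Xi_2=-(\delta_2K)_p=-2\mu X_p .
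\]
Since $\lambda\mu<0$, this contradicts the second part of \eqref{eq:max}.

\emph{Step 3: $T_2=\pm T_1$.} By Step 1, $\delta_2T_1=\alpha T_1$ for some $\alpha$, and Step 2 gives $\alpha\in\{0,1,2\}$. Differentiating $|T_1|^2=e^{-4r}$ along $\Xi_2$ at $p$ shows that $\alpha=2\langle\Xi_1,\Xi_2\rangle_p$. This expression is symmetric in the two structures, so also $\delta_1T_2=\alpha T_2$.

Since $\delta_2$ is a derivation of $\mf h$, the map $\delta_2-\alpha/2$ acts on $\mf g^{(1)}_1\cong V$ as an element of $\mf{sp}(V,\omega)$. The spectrum of $\delta_2$ on $\mf g_1^{(1)}$ is therefore invariant under $\mu\mapsto\alpha-\mu$.

If $\alpha=1$, then $T_2\in\mf g^{(1)}_1$. The spectrum then contains $2$, and hence $-1$, contrary to Step 2.

If $\alpha=0$, then Step 2 forces $\mf h\subset\mf g^{(2)}_0$. As $T_2\in\mf g^{(1)}_0\cap\mf g^{(2)}_2$, we get $[T_2,\mf h]\subset\mf h\cap\mf g^{(2)}_2=0$. Corollary~\ref{cor:standard}(ii) then gives $T_2\in\R T_1$, which is incompatible with $\delta_1T_2=0$.

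Thus $\alpha=2$, and $T_2\in\mf g_2^{(1)}=\R T_1$. Both fields have unit length at $p$, so $T_2=\pm T_1$. Since $\rho=1/|T|$, the isometry $F$ preserves $\rho$.
\end{proof}

\subsection{The isometry group and the injectivity of the \texorpdfstring{$c$}{c}-map}

We can now prove the main results.

\begin{thm}\label{thm:isom}
Let $\bar M$ be any PSK manifold, with CASK manifold $M$, and let $c\neq0$. Then
\[
\Isom(\bar N,g^c)=\Aut^\pm(M)\ltimes H(M),
\]
and the Lie algebra of all Killing fields of $g^c$ is $\aut(M)\ltimes\mf h(M)$. More generally, every isometry $(\bar N,g^c)\to(\bar N',g^c)$ equals $\hat\varphi\circ\gamma$ for a unique $\pm$-isomorphism $\varphi:M\to M'$ and a unique $\gamma\in H(M)$.
\end{thm}

\begin{proof}
Isometries preserve $\rho$ by Proposition~\ref{prop:deformed}, so Proposition~\ref{prop:standard} applies. Killing fields annihilate $\rho$ by Lemma~\ref{lem:tangent}, so Corollary~\ref{cor:standard}(i) applies.
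\end{proof}

\begin{thm}\label{thm:inj}
Let $c,c'\in\R$. Let $p\in(\bar N,g^c)$ and $p'\in(\bar N',g^{c'})$ lie over $x\in\bar M$ and $x'\in\bar M'$. There is a local isometry sending $p$ to $p'$ if and only if the following two conditions hold:
\begin{enumerate}[\upshape(i)]
\item $c/\rho(p)=c'/\rho(p')$.
\item For some neighborhoods $U$ of $x$ and $U'$ of $x'$, there is a $\pm$-isomorphism $M|_U\to M'|_{U'}$ which sends the fiber over $x$ to the fiber over $x'$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i) and (ii). After a dilation, $c=c'$ and $\rho(p)=\rho(p')$. The lift of the $\pm$-isomorphism, composed with a suitable local Heisenberg translation, then sends $p$ to $p'$.

Conversely, suppose that there is such a local isometry. If one of $c,c'$ is non-zero, Proposition~\ref{prop:deformed} gives (i). It also shows that, after a dilation, $c=c'$ and the isometry preserves $\rho$. If $c=c'=0$, then (i) is trivial. In that case we normalize $p$ and $p'$, and replace the isometry by the one from Proposition~\ref{prop:undeformed}. In both cases, (ii) follows from Proposition~\ref{prop:standard}.
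\end{proof}

\begin{rem}\label{rem:models}
For $c\neq0$, other global models of $\bar N$ are in use, which differ from ours in the period of $t$. Over a PSK domain, for instance, one usually takes $t\in\R$. All local Killing fields commute with $T$, so Killing fields both lift and descend along the resulting coverings. Hence the Killing algebra, the dimension of the isometry group and the cohomogeneity do not depend on the model.
\end{rem}

The cohomogeneity of an action is the least codimension of an orbit. That of a metric is the cohomogeneity of its full isometry group. The whole Heisenberg group acts globally exactly when $\nabla$ has trivial holonomy. This holds, for example, if $\bar M$ is simply connected or a PSK domain.

\begin{cor}\label{cor:cohom}
Suppose that $\nabla$ has trivial holonomy. Let $m=\dim\aut(\bar M)$, and let $k$ be the cohomogeneity of $\Aut(\bar M)$ on $\bar M$.
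\begin{enumerate}[\upshape(i)]
\item For $c\neq0$, the Killing algebra of $g^c$ has dimension $m+2n+3$ if $\nabla\neq\nabla^{\mathrm{LC}}$, and $m+2n+4$ if $\nabla=\nabla^{\mathrm{LC}}$.
\item The cohomogeneity of $g^c$ is exactly $k+1$ for $c\neq0$, and exactly $k$ for $c=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For $c\neq0$, both statements follow from Theorem~\ref{thm:isom}, since $H(M)$ acts simply transitively on the $(2n+3)$-dimensional fibers of $\bar N\to I_c\times\bar M$.

Let $c=0$. Dilations and $H(M)$ together act transitively on the fibers of $\bar N\to\bar M$. It therefore suffices to show that the tangent space of the orbit of a normalized point $p$ projects into that of the corresponding $\Aut(\bar M)$-orbit. The Lie algebra $\mf i\subset\mf g$ of the isometry group contains $\Xi$, so $\mf i=\bigoplus_\lambda\mf i\cap\mf g_\lambda$. For $\lambda\neq0$, the elements of $\mf g_\lambda$ are tangent to the fiber at $p$, by Lemma~\ref{lem:grading} and \eqref{eq:jacobi}. An element of $\mf i\cap\mf g_0$ normalizes $\mf g_2=\R T$, so it commutes with $T$ after we subtract a multiple of $\Xi$. Its flow then preserves $\rho$. By Lemma~\ref{lem:quat} and Proposition~\ref{prop:standard}, this flow lies in $\Aut(M)\ltimes H(M)$.
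\end{proof}

At the level of local Killing fields, the case $c=0$ of (ii) is implicit in \cite{dWVP}.

Complete quotients of deformed $c$-map spaces can have an end of finite volume \cite{CRT}. Our results show that the total volume is never finite, however the quotient is formed.

\begin{cor}
Let $W$ be a complete Riemannian manifold. Suppose that each point of $W$ has a neighborhood isometric to an open subset of a $c$-map space with $c\neq0$. Then $W$ has infinite volume.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:deformed}, the function $\rho/c$ and the unit vector field $\partial_r$ are well defined on $W$. This field is complete because $W$ is. That excludes $c<0$, since $r$ is then bounded below on $I_c$. For $c>0$, the volume density of $g_\rho$ is
\[
(\rho+c)^{n+1/2}(\rho+2c)^{1/2}\rho^{-2n-3}
\]
times a density independent of $\rho$. This function has negative derivative, so $\operatorname{div}\partial_r<0$. The time-one flow of $\partial_r$ is thus a diffeomorphism of $W$ whose Jacobian is everywhere less than one. This is impossible if the volume is finite.
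\end{proof}

\section{Examples}\label{sec:ex}

Theorem~\ref{thm:isom} reduces the computation of isometry groups to special K\"ahler geometry. We carry this out for two families of complete metrics. The following completeness statement is quoted in \cite{CST}. It is proved in \cite{CHM} for $c=0$, and in \cite{CDS} under further hypotheses on $\bar M$, so we include an argument.

\begin{lem}\label{lem:complete}
If $\bar M$ is complete and $c\geq0$, then $g^c$ is complete.
\end{lem}

\begin{proof}
We have $g^c\geq\bar g+\d\rho^2/4\rho^2$, so $(\rho,x)$ converges in $I_c\times\bar M$ along any curve of finite length. The curve thus eventually stays in $L\times H(M|_U)$, where $U$ is contractible and $L\subset I_c\times U$ is a compact ball. On this set $g^c$ is invariant under the cocompact action of $H(M|_U)$. It is therefore uniformly equivalent to the product of a metric on $L$ with a left-invariant metric. That product is complete, so the curve converges.
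\end{proof}

\subsection{Quadratic prepotentials}

Put $\eta_0=-1$ and $\eta_1=\dots=\eta_n=1$. The cone $M=\{z\in\C^{n+1}\mid\sum\eta_I|z_I|^2<0\}$, with the metric $\sum\eta_I|\d z_I|^2$ and the trivial connection, is a CASK manifold over complex hyperbolic space $\C H^n$. Its undeformed $c$-map space is $SU(n+1,2)/S(U(n+1)\times U(2))$.

\begin{thm}
For $\bar M=\C H^n$ and $c\neq0$,
\[
\Isom(\bar N,g^c)=\big(U(n,1)\rtimes\Z_2\big)\ltimes\big(\Heis_{2n+3}/2\pi c\Z\big),
\]
where $\Z_2$ is generated by complex conjugation. This group has dimension $(n+2)^2$.
\end{thm}

\begin{proof}
A diffeomorphism of $M$ which preserves $\nabla$ and $\xi$ is real linear. It preserves $g$ and $\pm J$ exactly when it is unitary or anti-unitary. Now apply Theorem~\ref{thm:isom}.
\end{proof}

In particular, the Killing fields found in \cite{CRT} are all there are. For $n=0$, lifting to the universal cover recovers the group $\Heis_3\rtimes O(2)$ of \cite{CST}.

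\subsection{Complete metrics of prescribed cohomogeneity}

We now perturb the previous example. Let $n\geq1$, and let $P$ be a polynomial on $\C^n$ with the following property:
\begin{itemize}
\item[$(*)$] The lowest-order homogeneous part $P_d$ of $P$ has degree $d\geq4$, and $\partial_wP_d\neq0$ for all $w\in\C^n\setminus\{0\}$.
\end{itemize}
Write $x=(z_1/z_0,\dots,z_n/z_0)$ and fix $\varepsilon>0$. On the cone $\{z_0\neq0,\ |x|<2\}$, define
\[
f=z_0^2P(\varepsilon x),\qquad f_I=\frac{\partial f}{\partial z_I},\qquad q_I=z_I+\eta_I\overline{f_I},\qquad g=\sum_I\eta_I\big(|\d z_I|^2-|\d f_I|^2\big).
\]
Let $\xi$ be the position vector field, and let $M_P$ be the subset where $g(\xi,\xi)<0$.

\begin{prop}\label{prop:MP}
For small $\varepsilon$, the real and imaginary parts of the $q_I$ are local affine coordinates of a connection $\nabla$ which makes $M_P$ a CASK manifold. The PSK manifold $\bar M_P$ is complete and diffeomorphic to $\R^{2n}$. Its automorphism group, acting linearly on $x$, is
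\[
\Aut(\bar M_P)=\{B\in U(n)\mid P\circ B\in U(1)\cdot P\}.
\]
\end{prop}

\begin{proof}
The Hessian $(f_{IJ})$ and the quotients $f_I/z_0$ are functions of $x$. As $\varepsilon\to0$, they tend to zero on $\{|x|\leq2\}$ with all their derivatives. For small $\varepsilon$, the map $q$ is therefore a local diffeomorphism, and $g$ is pseudo-K\"ahler of signature $(2n,2)$.

Since $\sum\d z_I\wedge\d f_I=0$, the K\"ahler form is $\frac i2\sum\eta_I\,\d q_I\wedge\d\bar q_I$, which is $\nabla$-parallel. The forms $\d q_I\circ J=i\,\d z_I-i\eta_I\,\d\overline{f_I}$ are closed, so $\d_\nabla J=0$. By homogeneity, $\nabla\xi=\id$ and $L_\xi g=2g$. The form $g(\xi,\cdot)=\frac12\d\sum\eta_I(|z_I|^2-|f_I|^2)$ is closed, so also $\nabla^{\mathrm{LC}}\xi=\id$.

The function $u=g(\xi,\xi)/|z_0|^2$ is $C^2$-close to $|x|^2-1$. It is thus strictly convex, and $\bar M_P=\{u<0\}$ is a convex domain containing $0$ and relatively compact in $\{|x|<2\}$. The metric $\bar g$ has K\"ahler potential $-\log(-u)$, so $\bar g\geq\d u^2/4u^2$. Hence $\bar g$ is complete (compare \cite{CDS}).

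Next we show that every automorphism preserves the fiber $\{x=0\}$. In the parallel coframe $(\d q,\d\bar q)$, the space $T^{1,0}M_P$ is the graph of the matrix $(\eta_If_{IJ})$. So $\nabla J$ vanishes to order at least $d-3$ at a point exactly when all derivatives of $f$ of orders $3,\dots,d-1$ vanish there. This holds on $\{x=0\}$. Conversely, it implies that all derivatives of $P$ of order $d-1$ vanish at $\varepsilon x$. By $(*)$, these derivatives define a map which is an immersion at $0$, so $0$ is an isolated common zero. For small $\varepsilon$ this forces $x=0$, and the fiber is characterized intrinsically.

Let $\varphi\in\Aut(M_P)$. It preserves $\nabla$ and $\xi$, so $q\circ\varphi=Aq$ for a real linear map $A$. Along $\{x=0\}$ we have $q=z$ and $\d q=\d z$, and $g$ agrees with the flat metric. Hence $A$ lies in $U(n,1)$ and preserves the $z_0$-axis. That is, $A=\lambda\operatorname{diag}(1,B)$ with $\lambda\in U(1)$ and $B\in U(n)$. Now we use the identities
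\[
2z=q-i\,\d q(J\xi),\qquad 2f=\sum_I\eta_Iz_I\overline{(q_I-z_I)} .
\]
The first gives $\varphi(z)=Az$. The second then gives $f\circ A=f$, which means $\lambda^2P\circ B=P$.

Conversely, suppose that $A$ has this form and $f\circ A=f$. The vector $q-z$ is the gradient of $\operatorname{Re}f$ for the flat metric, so $q\circ A=Aq$. Thus $A$ preserves $\nabla$, $\omega$, $J$ and $\xi$, and it acts on $x$ by $B$.
\end{proof}

\begin{thm}
For every $n\geq0$ and every $j\in\{1,\dots,2n+1\}$, there is a complete quaternionic K\"ahler metric of negative scalar curvature on $\R^{4n+4}$ whose full isometry group has cohomogeneity exactly $j$.
\end{thm}

\begin{proof}
Put $k=j-1$. It suffices to find a complete PSK manifold diffeomorphic to $\R^{2n}$ whose automorphism group has cohomogeneity $k$. For $c>0$, the universal cover of its $c$-map space then has the required properties, by Lemma~\ref{lem:complete}, Corollary~\ref{cor:cohom} and Remark~\ref{rem:models}.

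For $k=0$, take $\C H^n$. In the next two cases we use Proposition~\ref{prop:MP}. Note that the identity component $G$ of $\Aut(\bar M_P)\subset U(n)$ preserves each irreducible component of $\{P=0\}$.

If $2\leq k\leq n$, put $l=n+2-k$ and
\[
P=(x_1^2+\dots+x_l^2)^2\,x_{l+1}\cdots x_n .
\]
Then $G=(U(1)\cdot SO(l))\times U(1)^{n-l}$. Its first factor has cohomogeneity two on $\C^l$, by the singular value decomposition of real $l\times2$ matrices. So $G$ has cohomogeneity $2+n-l=k$.

If $1\leq n\leq k\leq2n$, put
\[
P=x_1^4\,x_2\cdots x_n\prod_{i=1}^{k-n}(1-x_i).
\]
Then $G=U(1)^{2n-k}$, acting on the last $2n-k$ coordinates, and the cohomogeneity is again $k$. In both cases $(*)$ holds, because translations which preserve $P_d$ preserve each of its irreducible factors.

There remains the case $k=1$, $n\geq2$. Apply the supergravity $r$-map to the hypersurface
\[
\{y\in\R^n\mid y_1(y_1^2-y_2^2-\dots-y_n^2)=1,\ y_1>0\}.
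\]
By \cite[Thms.~2 and 3]{CDJL} and \cite{CHM}, the result is a complete PSK manifold, diffeomorphic to $\R^{2n}$, whose undeformed $c$-map metric has cohomogeneity exactly one. By Corollary~\ref{cor:cohom}(ii), its automorphism group has cohomogeneity one.
\end{proof}

\end{document}
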